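\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Optimal frequency hopping sequence sets with polynomially many sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the known constructions of optimal frequency hopping sequence (FHS) sets of general length, the number of sequences is limited by a least prime factor. We give two constructions without this limitation. The first is algebraic. For each $\lambda$, and for all lengths $n$ outside a set of arbitrarily small density, it yields $n^c$ sequences with Hamming correlation $\lambda$ over $(1+n^{-c})n/\lambda$ frequencies, where $c>0$. These sets meet the Peng-Fan bound, and their alphabets are asymptotically the smallest possible. The second is combinatorial. For every sufficiently large $n$, it yields $n^{2/15}$ permutations of $n$ frequencies whose aperiodic Hamming cross-correlations are at most one. Equivalently, Florentine rectangles with $n^{2/15}$ rows exist for every large order $n$.
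\end{abstract}

\section{Introduction}

\IEEEPARstart{E}{ach} user of a frequency hopping multiple-access system changes its carrier according to a prescribed sequence, and two users interfere when they occupy the same frequency at the same time. A good FHS set serves many users with few frequencies and few such hits. Its quality is measured by the bounds of Lempel and Greenberger \cite{LG} and of Peng and Fan \cite{PF}. Roughly, sequences of length $n$ with at most $\lambda$ hits per shift need $n/\lambda$ frequencies. The basic question is how many users can be served with about this number of frequencies when the length is prescribed.

Finite fields give large sets for special lengths such as $q^m-1$ \cite{LG}, \cite{ZTPP}. General lengths have been treated by cyclotomy, cyclic difference matrices and extension methods \cite{BJ}, \cite{CGY}, \cite{GMY}, \cite{NX}, \cite{ZCTY}. For instance, Bao and Ji \cite{BJ} obtained $\lfloor (P(v)-1)/t\rfloor$ sequences of length $tv$ over $v$ frequencies, where $P(v)$ denotes the least prime factor of $v$. These methods need every prime factor of the free part of the length to be large. To our knowledge, each published family with an unbounded number of sequences, fixed $\lambda$ and $(1+o(1))n/\lambda$ frequencies has lengths of density zero. Probabilistic packing theorems (see \cite{Chee} for a group-invariant version) need no arithmetic hypothesis, but they concern blocks of fixed size, which here means a fixed number of users.

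The same limitation occurs for aperiodic correlation. Let $F(n)$ be the largest number of permutations of $n$ frequencies with at most one hit at each aperiodic shift. This is the largest number of rows in a Florentine rectangle of order $n$, a function that goes back to Golomb and Taylor \cite{GT}, \cite{Taylor}. The standard general bound is
\[
F(n)\geq \max\{P(n),P(n+1)\}-1,
\]
see \cite{Song}, \cite{Taylor}. It gives only two rows when $n\equiv 2,3\pmod 6$, and we know of no published bound that tends to infinity with $n$. The shortage of rows restricts several constructions of complementary sequence sets \cite{AFZF} and has led to the use of weaker arrays \cite{WYYAF}.

\begin{table*}[!t]
\caption{Known and new FHS sets}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Length & Number of sequences & Correlation & Alphabet size & Constraints & Reference\\ \hline
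$q^m-1$ & $q^u$ & $q^{m-u}$ & $q^u$ & $q$ a prime power, $m>u$ & \cite{LG}, \cite{ZTPP}\\ \hline
$v$ & $(P(v)-1)/e$ & $e$ & $(v-1)/e+1$ & $e\mid p-1$ for all primes $p\mid v$ & \cite{ZCTY}\\ \hline
$tv$ & $\lfloor (P(v)-1)/t\rfloor$ & $t$ & $v$ & $1<t<P(v)$ & \cite{BJ}\\ \hline
$n=vm$ & $M$ & $1$ & $(1+O(M^{-0.475}))n$ & $\gcd(v,m)=1$, $v\geq5$, $P(v)>M$, $m\geq Mv$ & Corollary \ref{cor:oc}\\ \hline
$n$ & $\lfloor n^c\rfloor$ & $\lambda$ & $\lceil(1+n^{-c})n/\lambda\rceil$ & $n$ outside a set of density $\leq\varepsilon$, $c=c(\lambda,\varepsilon)$ & Theorem \ref{thm:density}\\ \hline
$n$ & $\max\{P(n),P(n+1)\}-1$ & $1$ (aperiodic) & $n$ & & \cite{Song}, \cite{Taylor}\\ \hline
$n$ & $\lceil n^{2/15}\rceil$ & $1$ (aperiodic) & $n$ & $n$ large & Theorem \ref{thm:flor}\\ \hline
$\lambda l$ & $\lfloor l^{2/15}/\lambda\rfloor$ & $\lambda$ (aperiodic) & $l$ & $l$ large & Corollary \ref{cor:aper}\\ \hline
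\end{tabular}
\end{table*}

In this paper, we obtain polynomially many sequences in both settings. First, we give an algebraic construction in which one suitable prime factor of the length is enough, however many small primes divide the cofactor. As a result, for each $\lambda$ and each $M=n^{o(1)}$, almost every length $n$ admits an optimal set of $M$ sequences over $(1+o(1))n/\lambda$ frequencies (Theorem \ref{thm:density}). For $\lambda=1$, a positive proportion of all lengths admit $n^{1/3-\varepsilon}$ sequences. Secondly, we give a recursive construction of Florentine rectangles and prove that
\[
F(n)\geq n^{2/15}
\]
for every sufficiently large $n$ (Theorem \ref{thm:flor}). This is the analogue of the theorem of Chowla, Erd\H{o}s and Straus on orthogonal Latin squares \cite{CES}. The plan of combining an additive recursion with a sieve comes from that paper and from Wilson \cite{Wilson}. The aperiodic result is exact and covers all large lengths, whereas the periodic result excludes some lengths and allows a small excess of frequencies. The table compares the parameters.

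Section II collects the bounds and the number-theoretic tools. Section III contains the algebraic construction, and Section IV contains the combinatorial constructions and the two main theorems. Section V lists what remains open.

\section{Preliminaries}

Write $\mathbf{I}_n=\{0,1,\ldots,n-1\}$, and let $\langle x\rangle_v\in\mathbf{I}_v$ be the residue of $x$ modulo $v$. An FHS of length $n$ is a map from $\Z_n$ to an alphabet of frequencies. The periodic and aperiodic {\em Hamming correlations} of two FHSs are
\begin{align*}
H_{X,Y}(\tau)&=|\{t\in\Z_n: X(t)=Y(t+\tau)\}|,\\
A_{X,Y}(\tau)&=|\{t\in\mathbf{I}_n: t+\tau\in\mathbf{I}_n,\ X(t)=Y(t+\tau)\}|,
\end{align*}
where $\tau\in\Z_n$ and $\tau\in\Z$, respectively. Each $t$ counted here is called a {\em hit}. For a set $S$ of FHSs, let $H(S)$ and $A(S)$ be the maxima of these quantities over $X,Y\in S$ and all $\tau$, excluding $X=Y$ with $\tau=0$.

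An $(n,M,\lambda;l)$-{\em FHS set} is a set $S$ of $M$ sequences of length $n$ over $l$ frequencies with $H(S)\leq\lambda$. We assume throughout that $M\geq2$. Discarding sequences or enlarging the alphabet preserves the inequality $H(S)\leq\lambda$.

\begin{lemma}\cite{PF}\label{lem:pf}
Every $(n,M,\lambda;l)$-FHS set $S$ satisfies
\begin{equation}\label{eq:pf}
H(S)\geq\left\lceil\frac{(nM-l)n}{(nM-1)l}\right\rceil .
\end{equation}
\end{lemma}

A set attaining (\ref{eq:pf}) is called {\em optimal}.

\begin{corollary}\label{cor:pf}
Every $(n,M,\lambda;l)$-FHS set has $l\geq n/(\lambda+1/M)$. It is optimal if $n/l>\lambda-1+1/M$.
\end{corollary}

\begin{IEEEproof}
If $nM\leq l$, the first assertion is trivial and the hypothesis of the second fails. Otherwise the fraction in (\ref{eq:pf}) exceeds $n/l-1/M$, which gives both assertions.
\end{IEEEproof}

The next bound is obtained by the averaging argument of Erd\H{o}s and Tur\'an \cite{ET}; compare Levenshtein's bound for binary sequences \cite{Lev}.

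\begin{lemma}\label{lem:aper}
Every set $S$ of $M$ sequences of length $n$ over $l$ frequencies satisfies
\[
A(S)>\frac nl-2\sqrt{\frac{n}{lM}} .
\]
\end{lemma}

\begin{IEEEproof}
There are $n+W-1$ intervals $J$ of $W$ consecutive integers that meet $\mathbf{I}_n$. Let $N_{f,J}$ count the occurrences of the frequency $f$ at positions in $J\cap\mathbf{I}_n$, in all sequences together. Then $\sum N_{f,J}=MnW$, and
\begin{align*}
\sum N_{f,J}^2&=\sum_{X,Y\in S}\ \sum_{|\tau|<W}(W-|\tau|)A_{X,Y}(\tau)\\
&\leq MnW+M^2W^2A(S).
\end{align*}
The Cauchy-Schwarz inequality gives
\[
A(S)\geq\frac{n^2}{l(n+W-1)}-\frac{n}{MW}\geq\frac nl-\frac{W-1}{l}-\frac{n}{MW}.
\]
Take $W=\lceil\sqrt{nl/M}\,\rceil$.
\end{IEEEproof}

An $(n,M;l)$-{\em one-coincidence set}, or OC set, is an $(n,M,1;l)$-FHS set in which no sequence repeats a frequency. The following examples are classical; see \cite{SD}.

\begin{lemma}\label{lem:base}
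For every odd prime $q$, there exist a $(q,q-1;q)$-OC set and a $(q-1,q-1;q)$-OC set.
\end{lemma}

\begin{IEEEproof}
For $1\leq a<q$, take $U_a(t)=at$ and $U_a(t)=g^t+a$, respectively, where $g$ is a primitive root modulo $q$. These maps are injective. For $a\neq b$, each of the equations $(a-b)t=b\tau$ and $g^t(1-g^\tau)=b-a$ has at most one solution $t$ in a period.
\end{IEEEproof}

We need four facts from number theory. All implied constants in them are absolute.

\begin{lemma}\cite{BHP}\label{lem:gap}
For $y\geq2$, the least prime $q\geq y$ satisfies $q=y+O(y^{0.525})$.
\end{lemma}

The second is a consequence of the Tur\'an-Kubilius inequality \cite[Ch.~III.3]{Ten}.

\begin{lemma}\label{lem:tk}
Let $\mathcal P$ be a nonempty set of primes not exceeding $\sqrt x$. The number of positive integers $n\leq x$ with no prime factor in $\mathcal P$ is $O\bigl(x/\sum_{p\in\mathcal P}p^{-1}\bigr)$.
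\end{lemma}

\begin{lemma}\label{lem:sieve}
Let $z$ exceed an absolute constant. Suppose that a polynomial $f$ with integer coefficients has at most $\min\{2,p-1\}$ roots modulo each prime $p\leq z$. Then there is an integer $j$ with $1\leq j\leq z^{4.3}$ such that $f(j)$ is divisible by no prime $p\leq z$.
\end{lemma}

\begin{IEEEproof}
Apply the lower bound sieve of Diamond, Halberstam and Richert \cite[Theorem 9.1]{DH} in dimension two, where the sifting limit is $\beta_2=4.266\ldots$. Use the level $y=z^{4.28}$. The dimension condition holds with an absolute constant, and the main term is at least a constant times $z^{4.3}/\log^2z$. The remainder for a squarefree modulus with $k$ prime factors is at most $2^k$ in absolute value. Hence the total remainder is $y^{1+o(1)}$, uniformly in $f$.
\end{IEEEproof}

\begin{lemma}\label{lem:shift}
Let $x$ be sufficiently large and let $N\leq x^8$ be an odd positive integer. Then at least $x/\log^2x$ primes $q\leq x$ satisfy $\gcd(q-1,N)=1$.
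\end{lemma}

\begin{IEEEproof}
The number in question is $\sum_{d\mid N}\mu(d)\pi(x;d,1)$. Replace each $\pi(x;d,1)$ by $\mathrm{li}(x)/\varphi(d)$. By the Bombieri-Vinogradov theorem \cite[Ch.~28]{Dav}, the total error from $d\leq x^{1/3}$ is $O(x/\log^3x)$. Each larger $d$ contributes at most $x^{2/3+o(1)}$, and $N$ has $x^{o(1)}$ divisors. So the number is
\[
\mathrm{li}(x)\,\frac{\varphi(N)}{N}\prod_{p\mid N}\left(1-\frac1{(p-1)^2}\right)+O\left(\frac{x}{\log^3x}\right).
\]
Since $N$ is odd, the product is bounded below by a positive constant. Finally, $N/\varphi(N)=O(\log\log x)$.
\end{IEEEproof}

\section{Algebraic Construction}

Extension by a cyclic difference matrix multiplies the length of an FHS set and its alphabet size by the same integer. The construction below multiplies the alphabet size by $v^2$ and produces a whole range of lengths $vm$. It cuts the cycle $\Z_m$ into $r$ arcs of equal real length and assigns one position of a given OC set to each arc. A shift then compares two consecutive shifts of the given set, so two hits would be expected. A quadratic identity and a parity condition rule out one of them.

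{\bf Construction A}\ \ Let $\{U_1,\ldots,U_M\}$ be an $(r,M;l)$-OC set. Let $v$ and $m$ be positive integers such that
\[
P(v)>M,\quad \gcd(v,m)=1,\quad m\equiv r\ (\mathrm{mod}\ 2),
\]
and $h=m/r\leq v-4$. In particular, $v$ is odd. For an integer $w$, let $o(w)$ be the unique integer in $(wh-1,wh+1]$ with the same parity as $w$. For an integer $s$, put
\[
w(s)=\lfloor s/h\rfloor,\qquad x(s)=s-o(w(s)).
\]
Since $m\equiv r\pmod 2$, we have $o(w+r)=o(w)+m$. Hence $w(s+m)=w(s)+r$ and $x(s+m)=x(s)$.

Identify $\Z_{vm}$ with $\Z_m\times\Z_v$. For $1\leq a\leq M$, define
\[
X_a(s,y)=\bigl(U_a(w(s)),\alpha,\beta\bigr),
\]
where $(\alpha,\beta)\in\Z_v^2$ is the solution of
\begin{equation}\label{eq:sys}
\alpha+a\beta=x(s),\qquad 2a\alpha+a^2\beta=y .
\end{equation}
The solution exists and is unique, because the determinant $-a^2$ is a unit modulo $v$.

\begin{theorem}\label{thm:A}
The sequences $X_1,\ldots,X_M$ of Construction A form a $(vm,M;v^2l)$-OC set.
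\end{theorem}

\begin{IEEEproof}
Suppose that $X_a(s,y)=X_a(s',y')$ with $s,s'\in\mathbf{I}_m$. Since $U_a$ repeats no frequency, $w(s)=w(s')$, so $|s-s'|<h<v$. By (\ref{eq:sys}), we have $y=y'$ and $s\equiv s'\pmod v$. Thus $s=s'$, and $X_a$ repeats no frequency.

Now let $a\neq b$, and fix a shift $(\tau,\eta)$ with $\tau\in\mathbf{I}_m$ and $\eta\in\Z_v$. Let $(s_1,y_1)$ and $(s_2,y_2)$ be hits of $X_a$ and $X_b$ at this shift, with $s_1,s_2\in\mathbf{I}_m$. We show that they coincide. For $i=1,2$, define the integers
\[
s_i'=s_i+\tau,\quad \delta_i=w(s_i')-w(s_i),\quad \sigma_i=x(s_i)+x(s_i').
\]
Let $(\alpha_i,\beta_i)$ be the last two coordinates of the frequency at the $i$th hit. Applying (\ref{eq:sys}) to both sequences gives, in $\Z_v$,
\begin{align*}
\eta&=(2b\alpha_i+b^2\beta_i)-(2a\alpha_i+a^2\beta_i)\\
&=(b-a)\bigl((\alpha_i+a\beta_i)+(\alpha_i+b\beta_i)\bigr)=(b-a)\sigma_i .
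\end{align*}
Since $b-a$ is a unit modulo $v$,
\begin{equation}\label{eq:modv}
\sigma_1\equiv\sigma_2\pmod v .
\end{equation}
Moreover, $x(s)\equiv s+w(s)\pmod2$, so
\begin{equation}\label{eq:mod2}
\sigma_i\equiv\tau+\delta_i\pmod 2 .
\end{equation}
Each $\delta_i$ equals $\lfloor\tau/h\rfloor$ or $\lfloor\tau/h\rfloor+1$. Up to symmetry, there are two cases.

Case 1: $\delta_1=\delta_2$. Both $w(s_1)$ and $w(s_2)$ lie in $\mathbf{I}_r$ and are hits of $U_a$ and $U_b$ at the shift $\delta_1$. Hence $w(s_1)=w(s_2)$ and $w(s_1')=w(s_2')$. It follows that $\sigma_1-\sigma_2=2(s_1-s_2)$ and $|s_1-s_2|<v$. As $v$ is odd, (\ref{eq:modv}) gives $s_1=s_2$. The equations
\[
\alpha_i+a\beta_i=x(s_i),\qquad \alpha_i+b\beta_i=x(s_i')
\]
then give $(\alpha_1,\beta_1)=(\alpha_2,\beta_2)$, and (\ref{eq:sys}) gives $y_1=y_2$.

Case 2: $\delta_2=\delta_1+1$. By (\ref{eq:modv}) and (\ref{eq:mod2}), $\sigma_1-\sigma_2$ is an odd multiple of $v$. Put $\xi(s)=s-hw(s)$, so that $0\leq\xi(s)<h$ and $|x(s)-\xi(s)|\leq1$. Let
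\[
D=\xi(s_1)-\xi(s_2),\qquad D'=\xi(s_1')-\xi(s_2').
\]
Since $\xi(s_i')-\xi(s_i)=\tau-h\delta_i$, we have $D'-D=h$. Both $|D|$ and $|D'|$ are less than $h$, so $D<0<D'$ and $|D+D'|<h$. Therefore
\[
|\sigma_1-\sigma_2|\leq|D+D'|+4<h+4\leq v ,
\]
a contradiction. This completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:oc}
There is an absolute constant $C_0$ with the following property. If $n=vm$, where $v\geq5$, $\gcd(v,m)=1$, $P(v)>M$ and $m\geq Mv$, then there exists an $(n,M;l)$-OC set with $l\leq(1+C_0M^{-0.475})n$.
\end{corollary}

\begin{IEEEproof}
Let $q$ be the least prime with $q\geq m/(v-4)+1$. Then $q-1\geq m/v\geq M$. Choose $r\in\{q-1,q\}$ with the parity of $m$, so that $m/r\leq v-4$. Lemma \ref{lem:base} and Theorem \ref{thm:A} give an $(n,M;v^2q)$-OC set. By Lemma \ref{lem:gap},
\[
\frac{v^2q}{n}=\frac{q}{m/v}=\frac{v}{v-4}+O\bigl((m/v)^{-0.475}\bigr).
\]
Both $v$ and $m/v$ are at least $M$, and the assertion follows.
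\end{IEEEproof}

\begin{exmp}
Take $v=q=101$, $r=100$ and $m=9600$. We obtain an optimal OC set of $100$ sequences of length $n=2^7\cdot3\cdot5^2\cdot101$ over $101^3<1.063n$ frequencies.
\end{exmp}

\section{Combinatorial Constructions}

\subsection{Combinatorial Characterization of Aperiodic Sets}

A {\em Florentine rectangle} $\mathrm{FR}(n,M)$ is an $M\times n$ array whose rows are permutations of a set $\Omega$ of $n$ symbols, such that for distinct symbols $f,f'$ and each $k\geq1$, at most one row has $f'$ exactly $k$ places to the right of $f$. We describe row $a$ by the bijection $\pi_a:\Omega\to\mathbf{I}_n$ that gives the position of each symbol. The rectangle is {\em Latin} if $\pi_a(f)\neq\pi_b(f)$ for all $f$ and all $a\neq b$.

\begin{lemma}\cite{Taylor}\label{lem:char}
For bijections $\pi_1,\ldots,\pi_M:\Omega\to\mathbf{I}_n$, the following are equivalent.
\begin{enumerate}
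\item They describe an $\mathrm{FR}(n,M)$.
\item The map $\pi_a-\pi_b:\Omega\to\Z$ is injective whenever $a\neq b$.
\item The FHS set $S=\{\pi_1^{-1},\ldots,\pi_M^{-1}\}$ has $A(S)\leq1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Each condition says that $\pi_a(f')-\pi_a(f)\neq\pi_b(f')-\pi_b(f)$ whenever $a\neq b$ and $f\neq f'$.
\end{IEEEproof}

\subsection{Direct Constructions}

The recursions will start from two known families. The first is a special case of the cyclotomic sets in \cite{BJ}, \cite{ZCTY}.

\begin{lemma}\label{lem:cyc}
Let $\lambda\geq2$, and let $d>\lambda M$ be a prime with $d\equiv1\pmod\lambda$. Then there exists a $(d,M,\lambda;\frac{d-1}{\lambda}+1)$-FHS set in which each frequency occurs at most $\lambda M$ times in total.
\end{lemma}

\begin{IEEEproof}
Let $g$ be a primitive root modulo $d$, and let $G$ be the multiplicative subgroup of order $\lambda$. The frequencies are the sets $tG$ with $t\in\Z_d$. Put $X_i(t)=g^itG$ for $i\in\mathbf{I}_M$. Each sequence uses each frequency at most $\lambda$ times. A hit of $X_i$ and $X_j$ at the shift $\tau$ satisfies $(\zeta g^{i-j}-1)t=\tau$ for some $\zeta\in G$. This has one solution for each $\zeta$, unless $\zeta g^{i-j}=1$. As $M\leq(d-1)/\lambda$, the exception forces $i=j$, and then there is no solution for $\tau\neq0$.
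\end{IEEEproof}

The second is the multiplication table construction of \cite{Song}, \cite{Taylor}.

\begin{lemma}\label{lem:table}
If $P(w)>M$, then there exist an $\mathrm{FR}(w,M)$ and a Latin $\mathrm{FR}(w-1,M)$.
\end{lemma}

\begin{IEEEproof}
For $1\leq a\leq M$, take $\pi_a(c)=\langle ac\rangle_w$ on $\Z_w$, and $\pi_a(c)=\langle ac\rangle_w-1$ on $\Z_w\setminus\{0\}$, respectively. In both cases $\pi_a(c)-\pi_b(c)\equiv(a-b)c\pmod w$. For $a\neq b$, this determines $c$, and it is nonzero when $c\neq0$.
\end{IEEEproof}

\subsection{Recursive Constructions of Optimal FHS Sets}

To pass from one hit to $\lambda$ hits, we use the extension method of \cite{CGY}, in the form given for OC sets in \cite{NX}.

\begin{lemma}\label{lem:ext}
Suppose that there exist a $(d,M,\lambda;l)$-FHS set in which each frequency occurs at most $T$ times in total, and an $(n,T;l')$-OC set. If $\gcd(d,n)=1$, then there exists a $(dn,M,\lambda;ll')$-FHS set.
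\end{lemma}

\begin{IEEEproof}
Denote the two sets by $\{X_i\}$ and $\{U_1,\ldots,U_T\}$. For each frequency $f$, give the pairs $(i,t)$ with $X_i(t)=f$ distinct labels $\kappa(i,t)\in\{1,\ldots,T\}$. On $\Z_d\times\Z_n$, define
\[
Z_i(t,s)=\bigl(X_i(t),U_{\kappa(i,t)}(s)\bigr).
\]
Compare $Z_i$ and $Z_j$ at the shift $(\tau,\eta)$. If $i=j$, $\tau=0$ and $\eta\neq0$, there is no hit, because no $U_k$ repeats a frequency. If $i\neq j$ or $\tau\neq0$, at most $\lambda$ values of $t$ satisfy $X_i(t)=X_j(t+\tau)$. For each of them $\kappa(i,t)\neq\kappa(j,t+\tau)$, so at most one $s$ gives a hit.
\end{IEEEproof}

\begin{theorem}\label{thm:lambda}
There is an absolute constant $C$ with the following property. Let $n=dpm$ with $d,p,m$ pairwise coprime, where $p>\max\{3,\lambda M\}$ is a prime and $m\geq\lambda Mp$. Let $d=1$ if $\lambda=1$, and let $d>\lambda M$ be a prime congruent to $1$ modulo $\lambda$ if $\lambda\geq2$. Then an $(n,M,\lambda;l)$-FHS set exists for every integer
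\[
l\geq(1+CM^{-0.475})\,n/\lambda .
\]
\end{theorem}

\begin{IEEEproof}
Corollary \ref{cor:oc} gives a $(pm,\lambda M;l')$-OC set with $l'\leq(1+C_0M^{-0.475})pm$. This settles the case $\lambda=1$. For $\lambda\geq2$, apply Lemma \ref{lem:ext} to this set and the set of Lemma \ref{lem:cyc}, whose alphabet size is at most $(1+1/M)d/\lambda$.
\end{IEEEproof}

The hypotheses restrict only two prime factors of the length, and most integers satisfy them. This gives our first main theorem.

\begin{theorem}\label{thm:density}
For every integer $\lambda\geq1$ and every $\varepsilon>0$, there exist $c>0$ and a set $E$ of positive integers of upper density at most $\varepsilon$ with the following property. If $n\notin E$, $2\leq M\leq n^c$ and
\[
l\geq(1+n^{-c})\,n/\lambda,
\]
then there exists an $(n,M,\lambda;l)$-FHS set. This set is optimal whenever $n/l>\lambda-1+1/M$.
\end{theorem}

\begin{IEEEproof}
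Fix $0<\delta<1/64$, put $c=\delta/4$, and let $x$ be large. Let $\mathcal P_1$ be the set of primes in $(x^\delta,x^{\sqrt\delta}]$. Let $\mathcal P_2$ be the set of primes in $(x^{\sqrt\delta},x^{1/8}]$ that are congruent to $1$ modulo $\lambda$. By Mertens' theorem for arithmetic progressions, the sums of the reciprocals of their elements tend to
\[
\log\frac1{\sqrt\delta}\quad\text{and}\quad\frac1{\varphi(\lambda)}\log\frac1{8\sqrt\delta},
\]
respectively. By Lemma \ref{lem:tk}, we can choose $\delta=\delta(\lambda,\varepsilon)$ so that, for large $x$, all but $\varepsilon x/2$ integers $n\leq x$ have both a prime factor $p\in\mathcal P_1$ and a prime factor $d\in\mathcal P_2$. Discard also the $o(x)$ integers that are less than $x^{3/4}$ or are divisible by the square of a prime exceeding $x^\delta$.

Let $n$ be one of the remaining integers. Replace $d$ by $1$ if $\lambda=1$, and put $m=n/(dp)$ and $M_0=\lceil n^{3c}\rceil$. Then $d,p,m$ are pairwise coprime. For large $x$ we have
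\[
\lambda M_0<x^\delta,\quad m\geq x^{1/2}\geq\lambda M_0p,\quad CM_0^{-0.475}\leq n^{-c}.
\]
Apply Theorem \ref{thm:lambda} with $M_0$ sequences and keep $M$ of them. Thus the existence assertion fails for at most $\varepsilon x$ integers $n\leq x$. Optimality follows from Corollary \ref{cor:pf}.
\end{IEEEproof}

Since $\varepsilon$ is arbitrary, we obtain the following for any fixed $\lambda$ and any function $2\leq M(n)\leq n^{o(1)}$. The lengths $n$ that admit an optimal set of $M(n)$ sequences with correlation $\lambda$ over $\lceil(1+1/\log n)n/\lambda\rceil$ frequencies have density one. By Corollary \ref{cor:pf}, this alphabet size is asymptotically the smallest possible when $M(n)\to\infty$.

\begin{corollary}
For every $0<\theta<1/3$, a set of lengths $n$ of positive lower density admits optimal $(n,\lceil n^\theta\rceil,1;l)$-FHS sets with $l=(1+o(1))n$.
\end{corollary}

\begin{IEEEproof}
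Choose $\theta<\theta_1<\theta_2<1/3$. Count the pairs $(n,p)$ such that $x/2<n\leq x$ and $p\in(x^{\theta_1},x^{\theta_2}]$ is a prime dividing $n$ exactly once. There are $(\frac12\log(\theta_2/\theta_1)+o(1))x$ such pairs, and each $n$ occurs in at most $1/\theta_1$ of them. For each pair, apply Corollary \ref{cor:oc} with $v=p$, followed by Corollary \ref{cor:pf}.
\end{IEEEproof}

\subsection{Recursive Construction of Florentine Rectangles}

Two Florentine rectangles cannot in general be placed side by side, since both produce hits at small shifts. We first build a rectangle with no hits at small shifts, and then append a short one.

\begin{theorem}\label{thm:rec}
Suppose that there exist a Latin $\mathrm{FR}(m,M)$ and an $\mathrm{FR}(u,M)$. If $P(v)>M$ and $v\geq Mu$, then there exists an $\mathrm{FR}(vm+u,M)$.
\end{theorem}

\begin{IEEEproof}
Let the given rectangles be $\pi_a:\Omega_1\to\mathbf{I}_m$ and $\rho_a:\Omega_2\to\mathbf{I}_u$, where $1\leq a\leq M$. On the disjoint union of $\Z_v\times\Omega_1$ and $\Omega_2$, define
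\begin{align*}
\Pi_a(c,f)&=\langle ac\rangle_v+v\pi_a(f), && (c,f)\in\Z_v\times\Omega_1,\\
\Pi_a(g)&=vm+\rho_a(g), && g\in\Omega_2 .
\end{align*}
Each $\Pi_a$ is a bijection onto $\mathbf{I}_{vm+u}$. Fix $a\neq b$ and put $\Delta=\Pi_a-\Pi_b$. By Lemma \ref{lem:char}, we need to show that $\Delta$ is injective.

Firstly, $\Delta$ is injective on each of the two parts. On $\Omega_2$ it equals $\rho_a-\rho_b$. On $\Z_v\times\Omega_1$ we have $\Delta(c,f)\equiv(a-b)c\pmod v$, so $\Delta(c,f)$ determines $c$. It then determines $\pi_a(f)-\pi_b(f)$, and hence $f$.

Secondly, the two parts have disjoint images. Since $|\Delta(g)|<u$ on $\Omega_2$, it suffices to prove that $|\Delta(c,f)|\geq u$. The first rectangle is Latin, so we may assume that $\pi_a(f)>\pi_b(f)$ by interchanging $a$ and $b$. Put
\[
s=\langle ac\rangle_v\geq0,\qquad s'=v-\langle bc\rangle_v\geq1 .
\]
Then $\Delta(c,f)\geq s+s'$. The integer $bs+as'$ is positive, and it is congruent to $bac-abc=0$ modulo $v$. Therefore
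\[
M\Delta(c,f)\geq M(s+s')\geq bs+as'\geq v\geq Mu .
\]
This completes the proof.
\end{IEEEproof}

\begin{exmp}
Taking $M=m=u=10$ and $v=103$ gives $F(1040)\geq10$. Here $P(1040)=2$ and $P(1041)=3$.
\end{exmp}

We can now prove our second main theorem.

\begin{theorem}\label{thm:flor}
For every sufficiently large $n$, we have $F(n)\geq n^{2/15}$.
\end{theorem}

\begin{IEEEproof}
Put $M=\lceil n^{2/15}\rceil$. Choose $e\in\{0,1\}$ so that $N=n+e$ is odd. Lemma \ref{lem:shift} applies with $x=M^{1.01}$ and gives more than $M$ primes. Hence there is a prime $q$ such that
\[
M<q\leq M^{1.01},\qquad \gcd(q-1,N)=1 .
\]
Put $m=q-1$. By Lemma \ref{lem:table}, a Latin $\mathrm{FR}(m,M)$ exists.

Write $N=v_0m+w_0$ with $0\leq w_0<m$, and consider
\[
f(j)=(v_0-j)(w_0+mj).
\]
If a prime $p$ divides $m$, then $w_0+mj\equiv N\not\equiv0\pmod p$, so $f$ has exactly one root modulo $p$. This includes $p=2$. Modulo any other prime, $f$ has at most two roots. By Lemma \ref{lem:sieve}, there is a $j$ with $1\leq j\leq M^{4.3}$ such that neither
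\[
v=v_0-j\qquad\text{nor}\qquad w=w_0+mj
\]
is divisible by a prime $p\leq M$. Note that $w\geq m>1$.

Put $u=w-e$. Then $n=vm+u$, and Lemma \ref{lem:table} gives an $\mathrm{FR}(u,M)$ for either value of $e$. Finally, $u\leq2M^{5.31}$ and $n>(M-1)^{7.5}$. Thus, for large $n$,
\[
v=\frac{n-u}{m}\geq M^{6.4}\geq Mu .
\]
Theorem \ref{thm:rec} yields an $\mathrm{FR}(n,M)$.
\end{IEEEproof}

Interleaving the rows, as in \cite{CHY}, extends the theorem to larger correlations over every large alphabet.

\begin{corollary}\label{cor:aper}
Let $l$ be sufficiently large and let $\lambda M\leq l^{2/15}$. Then there exists a set $S$ of $M$ sequences of length $\lambda l$ over $l$ frequencies with $A(S)\leq\lambda$, in which each sequence uses each frequency exactly $\lambda$ times. If $M\geq4\lambda$, no set with the same length, size and alphabet has smaller aperiodic correlation.
\end{corollary}

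\begin{IEEEproof}
Index $\lambda M$ rows of a Florentine rectangle of order $l$ as $Y_{i,j}$, where $i\in\mathbf{I}_M$ and $j\in\mathbf{I}_\lambda$. Put $X_i(\lambda t+j)=Y_{i,j}(t)$. Compare $X_i$ and $X_{i'}$ at a shift $\tau$, where $i\neq i'$ or $\tau\neq0$. For $j\in\mathbf{I}_\lambda$, write $j+\tau=\lambda\tau'+j'$ with $j'\in\mathbf{I}_\lambda$. The hits congruent to $j$ modulo $\lambda$ correspond to the aperiodic hits of $Y_{i,j}$ and $Y_{i',j'}$ at the shift $\tau'$. Either these rows are distinct or $\tau'\neq0$, so there is at most one such hit. Hence $A(S)\leq\lambda$.

If $M\geq4\lambda$, Lemma \ref{lem:aper} shows that every set with these parameters has aperiodic correlation greater than $\lambda-1$.
\end{IEEEproof}

\section{Concluding Remarks}

Small prime factors of the length do not prevent an FHS set from serving polynomially many users with an essentially minimal alphabet. We proved this for periodic correlation and all lengths outside a set of arbitrarily small density, and for aperiodic correlation and all large lengths.

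Three questions are not settled here. First, Construction A needs a suitable prime factor below $\sqrt n$, so it says nothing about lengths such as $2^k$ or $2p$ with $p$ prime. Secondly, it does not reach the alphabet size $l=n$. A periodic version of Theorem \ref{thm:flor} for odd $n$ would amount to cyclic difference matrices with polynomially many rows. Thirdly, the true growth of $F(n)$ remains unknown between $n^{2/15}$ and the trivial upper bound $n$.

\end{document}
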